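\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uR}{{\underline{R}}}
\newcommand{\uL}{{\underline{L}}}
\newcommand{\Ct}{\mathcal{C}_{\theta_k}}
\newcommand{\Il}{I^{l}_{\theta_k}}
\newcommand{\Iln}{I^{l,n}_{\theta_k}}
\newcommand{\Jext}{J^{k+1}_{\theta_k}}
\newcommand{\Dir}{\mathbf{dir}}
\newcommand{\pr}{\mathbf{pr}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
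\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Polynomial solutions of the pasting conditions and the polar
distribution on non-maximal integral elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of B\"achtold identifies the polar distribution on the
$l$-dimensional integral elements of a Cartan plane, and the double fibration
distribution on integral flags, with two consecutive prolongations of a linear
first order system, the \emph{pasting conditions}. We give a short proof of the
whole theorem, including the stabilization for $l>1$ and the jet space
description for $l=1$.

The proof begins by solving the system. A divisibility argument shows that each
polynomial solution we need is the family of restrictions of one homogeneous
polynomial. The prolongations and their distributions are then read off from the
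jets of these solutions.

\medskip\noindent
\emph{Keywords:} jet spaces, exterior differential systems, prolongation.\\
\emph{MSC:} 58A20, 58A15, 58A30, 35A30, 14M15.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Fix a $k$-jet $\theta_k$ with $n$ independent and $m$ dependent variables, and
let $l<n$. The $l$-dimensional horizontal integral elements of the Cartan plane
at $\theta_k$ form a manifold $\Il$. The first order motions that keep an
integral element within its own polar space make up the \emph{polar distribution}
on $\Il$. B\"achtold and Moreno \cite{BM}, who attribute this distribution to
A.~M.~Vinogradov, showed that for $k=l=1$ it is itself the Cartan distribution of
a jet space.

The general case was settled by B\"achtold \cite{B}. He introduced the bundle of
\emph{partial extensions} of $\theta_k$, whose sections choose derivatives of
order $k+1$ along every $l$-dimensional direction, and the \emph{pasting
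conditions}, which require these choices to be compatible. His result is

\begin{thmintro}[B\"achtold]
Prolonging the pasting conditions $k-1$ times gives the polar distribution, and
prolonging them $k$ times gives the flag distribution on $(l,n)$-dimensional
integral flags. For $l>1$ the next prolongation is a foliation with one leaf for
each $(k+1)$-jet extending $\theta_k$.
\end{thmintro}

We reprove it, in the precise form of Theorem \ref{thm:main}, from two
observations.
\begin{itemize}
\item[a)] In a chart $A$ of the Grassmannian the pasting conditions have constant
coefficients and no terms of order zero. So the Taylor polynomial of an
approximate solution is an exact solution.
\item[b)] A solution $v(A,x)$ depends only on $x$ and $Ax$. If it is polynomial
and $l>1$, it equals $f(x,Ax)$ for a polynomial $f$, because $x_1$ and $x_2$ are
coprime.
\end{itemize}
These determine all prolongations at once as sets of jets of explicit sections.
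The distributions are then identified by one differentiation each.

\subsection*{Structure of the article}
Section \ref{sec:def} recalls the definitions and states the theorem. In section
\ref{sec:solve} we prove a) and b). In section \ref{sec:pull} we pull the Cartan
and polar distributions back to the space of flags, and section \ref{sec:proof}
compares the results. Apart from the textbook facts on jets listed in subsection
\ref{sub:jets}, no result from the literature is used.

\subsection*{Relations to other work}
The theorem and its definitions are those of \cite{B}. The proof there reduces a
tower of distributions from the space of flags, computes commutators of moving
frames in two coordinate systems, and classifies the integral elements on each
level of the tower. Observations a) and b) make these steps unnecessary. We do
keep the description of the flags as a product and of $\Il$ as a quotient of it,
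which comes from \cite{BM}, and the computation of the polar distribution on that
product, which is essentially the one in \cite{B}. Both are proved again in
Proposition \ref{prop:polar}.

Observation a) is the classical description of the prolongations of a tableau by
polynomial solutions, see \cite[Ch.~IV]{BCG} and \cite{MN}. Observation b) is an
elementary case of the fact that a rational function cannot have poles only in
codimension two. Related statements on gluing homogeneous polynomials from
subspaces appear in \cite{BKK} and \cite[\S29.3]{RW}. For $l=1$ one recovers the
classical description of the jets of $\mathcal{O}(k+1)$ on projective space. For
$l>1$ the pasting conditions are of the type prolonged by Branson, \v{C}ap,
Eastwood and Gover \cite{BCEG} using Kostant's theorem on Lie algebra cohomology.
The present argument needs no representation theory.

\section{Definitions and statement of the theorem}\label{sec:def}

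Throughout, manifolds are real, $k,m\geq1$ and $1\leq l<n$.

\subsection{Facts on jets}\label{sub:jets}

The following is standard \cite[Ch.~3]{KV}. A jet $\theta'=j^{q+1}_a s$ over
$\theta=j^q_a s$ determines the \emph{R-plane} $R_{\theta'}$, the tangent plane at
$\theta$ to the graph of $j^q s$. It is spanned by the total derivatives evaluated
at $\theta'$.
\begin{itemize}
\item[(J1)] For $q\geq1$ the map $\theta'\mapsto R_{\theta'}$ is a diffeomorphism
from $J^{q+1}$ onto the manifold of those horizontal integral elements of the
Cartan distribution on $J^q$ whose dimension is the number of independent
variables.
\item[(J2)] For $q\geq0$ the Cartan plane at $\theta'\in J^{q+1}$ is the preimage
of $R_{\theta'}$ under the tangent map of $J^{q+1}\to J^q$.
\end{itemize}

Let $\theta_k$ be the $k$-jet of an $n$-dimensional submanifold of an
$(n+m)$-dimensional manifold. Write $\uR$ and $N$ for the tangent and normal
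spaces of the submanifold at the base point, and put
\[
G:=\Gr(\uR,l),\qquad W:=S^{k+1}\uR^*\otimes N .
\]
We regard $W$ as the space of homogeneous polynomial maps $\uR\to N$ of degree
$k+1$. The set $\Jext$ of $(k+1)$-jets extending $\theta_k$ is an affine space
over $W$. We choose an origin and identify $\Jext=W$. In jet coordinates in which
the origin is the jet of the zero function, the Cartan plane, its curvature form
and the R-plane of $f\in W$ are
\begin{gather}
\Ct=\uR\oplus(S^k\uR^*\otimes N),\qquad
\Omega(\xi+p,\eta+p')=\partial_\eta p-\partial_\xi p', \label{eq:omega}\\
R_f=\{\xi+\partial_\xi f \mid \xi\in\uR\}. \label{eq:Rf}
\end{gather}
A subspace of $\Ct$ is \emph{integral} if $\Omega$ vanishes on it, and
\emph{horizontal} if it projects injectively to $\uR$.

\subsection{The polar and flag distributions}

Let $\Il\subset\Gr(\Ct,l)$ be the set of horizontal integral subspaces of
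dimension $l$. (That it is a submanifold is part of Proposition
\ref{prop:polar}.) As on any Grassmannian, a tangent vector at $L$ is a linear map
$\dot L:L\to\Ct/L$.

\begin{defn}
The \emph{polar distribution} on $\Il$ is
\[
\Pol_L:=\{\dot L\in T_L\Il \mid \Omega(\dot L(a),b)=0
\text{ for all } a,b\in L\}.
\]
\end{defn}

Let $\Iln$ be the manifold of \emph{integral flags} $(L,R_f)$, where $L\subset R_f$
has dimension $l$. It has two projections, $\pr_l(L,R_f)=L\in\Il$ and
$\pr_n(L,R_f)=f\in\Jext$.

\begin{defn}
The \emph{flag distribution} on $\Iln$ is the sum $\F:=V\pr_n+V\pr_l$ of the
vertical distributions of the two projections.
\end{defn}

Since $R_f$ projects isomorphically onto $\uR$, the subspace $L$ is determined by
$f$ and by its own projection $\uL\in G$. We therefore identify
\begin{equation}\label{eq:flags}
\Iln=G\times W,\qquad
\pr_l(\uL,f)=\{\xi+\partial_\xi f\mid\xi\in\uL\},\qquad
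\pr_n(\uL,f)=f .
\end{equation}
Tangent vectors to $G\times W$ are written $h\oplus g$, with $h\in T_\uL G$ and
$g\in W$.

\subsection{Partial extensions and the pasting conditions}

Two jets in $\Jext$ give the same \emph{partial extension} of $\theta_k$ along
$\uL\in G$ if their derivatives of order $k+1$ along $\uL$ agree, that is, if
their difference vanishes on $\uL$. Partial extensions thus form a vector bundle
\[
\Dir:J^{k+1}_{\theta_k,l}\to G \quad\text{with fibers}\quad
S^{k+1}\uL^*\otimes N .
\]
Each $f\in W$ defines a section $s_f(\uL):=f|_\uL$ of it.

Choose linear coordinates $(x,y)\in\R^l\times\R^{n-l}$ on $\uR$. The planes
$\{y=Ax\}$, with $A$ an $(n-l)\times l$ matrix, form a chart of $G$. Over this
chart a section of $\Dir$ is an $N$-valued function
$v(A,x)=\sum_{|\lambda|=k+1}v_\lambda(A)\,x^\lambda$, and $s_f$ is the function
$f(x,Ax)$.

\begin{defn}
The \emph{(infinitesimal) pasting conditions} are the equations
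\begin{equation}\label{eq:paste}
x_j\,\partial_{A_{ij'}}v-x_{j'}\,\partial_{A_{ij}}v=0
\qquad\text{for all } i,j,j',
\end{equation}
understood as identities in $x$. We abbreviate them to $\Delta v=0$.
\end{defn}

Comparing coefficients of $x$ gives the form used in \cite{B}:
$\partial_{A_{ij}}v_\lambda=\partial_{A_{ij'}}v_{\lambda'}$ if
$\lambda-1_j=\lambda'-1_{j'}$, and $\partial_{A_{ij}}v_\lambda=0$ if
$\lambda_j=0$. For $l=1$ there are no conditions. Every $s_f$ is a solution,
because $\partial_{A_{ij}}\bigl(f(x,Ax)\bigr)=x_j\,(\partial_{y_i}f)(x,Ax)$.

\subsection{Statement of the theorem}

Let $M\to G$ be a bundle carrying a Pfaffian system. Its \emph{prolongation}
\cite{BCG} is the space of integral elements $S\subset TM$ that project
isomorphically onto a tangent space of $G$. The prolonged distribution at $S$ is
the preimage of $S$ under the tangent map of the projection to $M$. We view the
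pasting conditions as a submanifold of $J^1(\Dir)$ with the restricted Cartan
system, and count this as the prolongation of order $0$.

\begin{thm}[Main theorem of \cite{B}]\label{thm:main}
Up to canonical diffeomorphisms over $G$, the following hold.
\begin{itemize}
\item[a)] The $(k-1)$st prolongation of the pasting conditions is $(\Il,\Pol)$.
\item[b)] The $k$th prolongation is $(\Iln,\F)$.
\item[c)] For $l>1$ the $(k+1)$st prolongation, and every later one, is
$(\Iln,V\pr_n)$. This distribution is involutive, and its maximal integral
submanifolds correspond bijectively to the $(k+1)$-jets extending $\theta_k$.
\item[d)] For $l=1$ the pasting conditions are empty, and $(\Il,\Pol)$ and
$(\Iln,\F)$ are $J^k(\Dir)$ and $J^{k+1}(\Dir)$ with their Cartan distributions.
\end{itemize}
\end{thm}

\section{Solving the pasting conditions}\label{sec:solve}

All the identifications in the theorem come from the vector bundle morphisms
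\[
\Phi_q:G\times W\to J^q(\Dir),\qquad \Phi_q(\uL,f):=j^q_\uL\, s_f .
\]
As maps on $\Iln$ they do not depend on the chosen origin, since $s_f$ just lists
the partial extensions represented by a given $(k+1)$-jet. The goal of this
section is

\begin{prop}\label{prop:image}
Let $q\geq1$, with $q\leq k+1$ if $l=1$. The $(q-1)$st prolongation of the pasting
conditions is the image of $\Phi_q$, with the restricted Cartan system.
\end{prop}

We work over one chart of $G$. For $q\geq1$ let
\[
\E^q:=\{\,j^q_{A}v \mid (\partial_A^\sigma\Delta v)(A,\cdot)=0
\text{ for all } |\sigma|<q\,\}\subset J^q(\Dir).
\]

\begin{lem}\label{lem:taylor}
The $(q-1)$st prolongation is $\E^q$ with the restricted Cartan system. Every
point of $\E^q$ is the jet of a solution of \eqref{eq:paste} that is polynomial of
degree at most $q$ in $A$.
\end{lem}

\begin{proof}
The first claim holds for $q=1$ by definition. Assume it for $q$. In jet
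coordinates $\E^q$ is a linear subspace, so its tangent vectors are those that
annihilate its defining equations. By (J1), the points of its prolongation are the
R-planes $R_{\theta'}$ tangent to $\E^q$. Tangency means that $\theta'$ satisfies
the equations of $\E^q$ and their total derivatives, that is,
$\theta'\in\E^{q+1}$. By (J2), the prolonged distribution is the restricted Cartan
distribution.

Now represent a point of $\E^q$ over $A_0$ by its Taylor polynomial $v$, of degree
at most $q$ in $A$. By \eqref{eq:paste}, $\Delta v$ has degree less than $q$ in
$A$. All its derivatives of order less than $q$ vanish at $A_0$, so $\Delta v=0$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $v$ be a solution of \eqref{eq:paste} that is polynomial of degree at most $q$
in $A$, with $q\leq k+1$ if $l=1$. Then $v(A,x)=f(x,Ax)$ for some $f\in W$.
\end{lem}

\begin{proof}
Fix $x\neq0$ and an index $j$ with $x_j\neq0$. For a matrix $B$ with $Bx=0$,
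equation \eqref{eq:paste} gives
\[
x_j\sum_{i,j'}B_{ij'}\,\partial_{A_{ij'}}v=\sum_i(Bx)_i\,\partial_{A_{ij}}v=0 .
\]
So $v(\cdot,x)$ is constant on the fibers of the surjective linear map
$A\mapsto Ax$. Hence $v(A,x)=f(x,Ax)$ for a unique function $f(x,y)$ on
$\{x\neq0\}$, which is homogeneous of degree $k+1$. Taking for $A$ the matrix with
$j$th column $y/x_j$ and all other columns zero, we find
\[
f=p_j/x_j^{\,q}\quad\text{on }\{x_j\neq0\},\qquad
\text{with } p_j \text{ a polynomial in } (x,y).
\]
If $l>1$, then $x_2^q\,p_1=x_1^q\,p_2$, so $x_1^q$ divides $p_1$. If $l=1$, then
$f=x_1^{k+1}\,v(y/x_1,1)$ and $q\leq k+1$. In both cases $f$ agrees on
$\{x_1\neq0\}$ with an element of $W$. For this element $v(A,x)=f(x,Ax)$ holds
everywhere, by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:image}]
The sections $s_f$ are solutions, so over the chart the image of $\Phi_q$ lies in
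$\E^q$. Lemmas \ref{lem:taylor} and \ref{lem:glue} give the reverse inclusion.
\end{proof}

In particular the sets $\E^q$ from different charts agree on overlaps. From now on
$\E^q$ denotes their union.

\section{Pulling the distributions back to the flags}\label{sec:pull}

\subsection{The Cartan distribution}

For $q\geq0$ let $K^q\subset G\times W$ be the kernel of $\Phi_q$. To compute its
fiber at $\uL$, choose coordinates with $\uL=\{y=0\}$. The substitution
$g\mapsto g(x,Ax)$ is injective, and it turns degree in $y$ into degree in $A$.
Therefore
\begin{equation}\label{eq:kernel}
K^q_\uL=\{g\in W\mid\text{all monomials of $g$ have degree $>q$ in $y$}\}.
\end{equation}
Equivalently, all monomials have degree at most $k-q$ in $x$. In particular
\begin{equation}\label{eq:top}
\begin{aligned}
K^{k-1}_\uL&=\{g\mid\partial_\eta\partial_\xi g=0\text{ for all }\xi,\eta\in\uL\},\\
K^{k}_\uL&=\{g\mid\partial_\xi g=0\text{ for all }\xi\in\uL\},\\
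K^{q}_\uL&=0\quad\text{for } q>k .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:cartan}
For $q$ as in Proposition \ref{prop:image}, $\Phi_q$ induces an isomorphism of
vector bundles $(G\times W)/K^q\cong\E^q$. The preimage under $T\Phi_q$ of the
Cartan distribution is $TG\oplus K^{q-1}$.
\end{prop}

\begin{proof}
By \eqref{eq:kernel}, $\Phi_q$ has constant rank, which gives the first claim. At
$(\uL,f)$, the image of $h\oplus0$ is tangent to the graph of $j^qs_f$, so it lies
in the Cartan distribution. The image of $0\oplus g$ is the vertical vector
$j^q_\uL s_g$, since $\Phi_q$ is linear on fibers. R-planes contain no nonzero
vertical vectors. So by (J2) this vector lies in the Cartan distribution exactly
when its projection $j^{q-1}_\uL s_g$ is zero, that is, when $g\in K^{q-1}_\uL$.
\end{proof}

This also shows that the restricted Cartan system on $\E^q$ has constant rank, so
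that it is a distribution.

\subsection{The polar distribution}

\begin{prop}\label{prop:polar}
The set $\Il$ is a submanifold of $\Gr(\Ct,l)$, and $\pr_l$ induces a
diffeomorphism $(G\times W)/K^k\cong\Il$. The preimage under $T\pr_l$ of the polar
distribution is $TG\oplus K^{k-1}$.
\end{prop}

\begin{proof}
The horizontal $l$-planes are the graphs of linear maps
$\alpha:\uL\to S^k\uR^*\otimes N$ with $\uL\in G$. They form an open subset of
$\Gr(\Ct,l)$ which is a vector bundle over $G$. By \eqref{eq:flags}, $\pr_l$ is
the morphism into this bundle given by $\alpha(\xi)=\partial_\xi f$, and by
\eqref{eq:top} its kernel is $K^k$. For the first claim it remains to check that
its image is all of $\Il$. Take coordinates with $\uL=\{y=0\}$ and put
$\alpha_j=\alpha(\partial_{x_j})$. By \eqref{eq:omega}, the graph of $\alpha$ is
integral exactly when $\partial_{x_{j'}}\alpha_j=\partial_{x_j}\alpha_{j'}$ for all
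$j,j'$. In that case the Poincar\'e lemma, with $y$ as a parameter, gives
$\alpha_j=\partial_{x_j}f$ for
\[
f(x,y)=\int_0^1\sum_j x_j\,\alpha_j(tx,y)\,dt\ \in W .
\]

Next, let $L=\pr_l(\uL,f)$ and let $\dot L$ be the image of $h\oplus g$. Represent
$h\oplus g$ by a curve $(\uL_t,f+tg)$, and extend a given $\xi\in\uL$ to a curve
$\xi_t\in\uL_t$. Differentiating $\xi_t+\partial_{\xi_t}(f+tg)$ at $t=0$ gives
\[
\dot L(\xi+\partial_\xi f)=(\dot\xi+\partial_{\dot\xi}f)+\partial_\xi g \pmod L .
\]
The term in parentheses lies in $R_f$, which is integral and contains $L$. Hence,
by \eqref{eq:omega},
\[
\Omega\bigl(\dot L(\xi+\partial_\xi f),\,\eta+\partial_\eta f\bigr)
=\partial_\eta\partial_\xi g\qquad\text{for all }\xi,\eta\in\uL .
\]
By \eqref{eq:top}, $\dot L\in\Pol_L$ if and only if $g\in K^{k-1}_\uL$.
\end{proof}

\section{Reading off the prolongations}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
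Recall that the $(q-1)$st prolongation is $\E^q$. We apply Proposition
\ref{prop:cartan} for successive values of $q$.

a) Take $q=k$. By Propositions \ref{prop:cartan} and \ref{prop:polar}, both $\E^k$
and $\Il$ are the quotient $(G\times W)/K^k$, and both distributions have preimage
$TG\oplus K^{k-1}$. The quotient map is a surjective submersion, so the two
distributions coincide.

b) Take $q=k+1$. Since $K^{k+1}=0$, the map $\Phi_{k+1}:\Iln\to\E^{k+1}$ is a
diffeomorphism. The Cartan distribution corresponds to
$TG\oplus K^k=V\pr_n+V\pr_l=\F$.

c) Let $l>1$ and $q\geq k+2$. Now $K^q=K^{q-1}=0$, so $\Phi_q:\Iln\to\E^q$ is a
diffeomorphism and the Cartan distribution corresponds to $TG\oplus0=V\pr_n$. This
is involutive. As $G$ is connected, its maximal integral submanifolds are the
slices $G\times\{f\}$, one for each $f\in\Jext$.

d) For $l=1$ we have $\Delta=0$, so $\E^q=J^q(\Dir)$, and the claim follows from
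a) and b).
\end{proof}

\begin{rem}
Proposition \ref{prop:cartan} also gives the lower levels of the tower in
\cite{B}. For $1\leq q\leq k+1$, the manifold called $M^q$ there is
$(G\times W)/K^q$, and its distribution is the image of $TG\oplus K^{q-1}$.
\end{rem}

\begin{rem}
For $l>1$, every smooth solution $s$ of the pasting conditions on a connected open
subset of $G$ is the restriction of a unique $s_f$. Indeed, the graph of
$j^{k+2}s$ is a connected integral submanifold of $\E^{k+2}$, so it lies in one
slice $G\times\{f\}$.
\end{rem}

\section{Notational conventions}

\begin{enumerate}
\item $\Gr(U,l)$ is the Grassmannian of $l$-planes in a vector space $U$, and
$S^rU^*$ is the space of homogeneous polynomials of degree $r$ on $U$.
\item $\partial_\xi$ is the derivative in the direction of a vector $\xi$, and
$j^q_a s$ is the $q$-jet of a section $s$ at $a$.
\item For a smooth map $\pi$, the tangent map is $T\pi$ and $V\pi=\ker T\pi$.
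\item For a multi-index $\lambda$, we write $|\lambda|$ for the sum of its entries.
The multi-index $1_j$ is the $j$th unit vector.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{B}
M.~B\"achtold, \emph{Partial extensions of jets and the polar distribution on
Grassmannians of non-maximal integral elements}, arXiv:1406.4460.

\bibitem{BM}
M.~B\"achtold, G.~Moreno, \emph{Remarks on non-maximal integral elements of the
Cartan plane in jet spaces}, arXiv:1208.5880.

\bibitem{KV}
A.~V.~Bocharov et al., \emph{Symmetries and Conservation Laws for Differential
Equations of Mathematical Physics} (I.~S.~Krasil'shchik, A.~M.~Vinogradov, eds.),
Transl. Math. Monogr. 182, Amer. Math. Soc., 1999.

\bibitem{BKK}
J.~Bochnak, J.~Koll\'ar, W.~Kucharz, \emph{Checking real analyticity on surfaces},
arXiv:1812.00806.

\bibitem{BCEG}
T.~Branson, A.~\v{C}ap, M.~Eastwood, A.~R.~Gover, \emph{Prolongations of geometric
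overdetermined systems}, arXiv:math/0402100.

\bibitem{BCG}
R.~L.~Bryant, S.~S.~Chern, R.~B.~Gardner, H.~L.~Goldschmidt, P.~A.~Griffiths,
\emph{Exterior Differential Systems}, MSRI Publications 18, Springer, 1991.

\bibitem{MN}
E.~Musso, L.~Nicolodi, \emph{Differential systems associated with tableaux over Lie
algebras}, arXiv:0705.2715.

\bibitem{RW}
F.~Rodriguez Hertz, Z.~Wang, \emph{Real-analytic actions of lattices in
$\mathrm{SL}(n,\mathbb{R})$ on compact $n$-manifolds}, arXiv:2611.27055.

\end{thebibliography}

\end{document}
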